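# Sampling Restricted Covariance Priors in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated G-Wishart distribution is a conjugate prior on sparse precision matrices with positive partial correlations. We give two samplers for distributions of this type whose total running time is nearly linear in the size of the graph, on every graph. The first treats the full truncated cone at shape parameter one. It needs no burn-in and uses only polylogarithmically many diagonally dominant linear systems. It also samples the Diaconis–Rolles posterior for a reversible Markov chain, and the potential of the hyperbolic sigma model $H^{2|2}$ at every temperature. The second treats any number of observed fields, for diagonally dominant precision matrices under a conjugate prior with gamma factors. It is a Gibbs sampler based on random spanning trees, and it contracts relative entropy at a rate that depends on neither the graph nor the observed values. Neither sampler evaluates a determinant.

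## 1 Introduction

Bayesian models for disease counts borrow strength between neighboring areas through Gaussian random effects. The standard model of Besag et al. (1991) ties all pairs of neighbors with the same strength. Its precision matrix is known up to scale, which makes computation easy, but it can blur real boundaries in the risk surface.

Smith et al. (2015) gave each pair of neighbors its own strength. Their truncated G-Wishart prior is the G-Wishart distribution (Roverato, 2002; Dobra et al., 2011) restricted to positive partial correlations. It improved estimation for rare diseases with discontinuous risk, at a high computational price: fitting a map of 39 counties took hours. The difficulty persists. For sign-constrained precision matrices, Raha et al. (2026) give up the Gaussian likelihood in order to avoid its determinant.

Linear systems in a *fixed* diagonally dominant precision matrix can be solved in nearly linear time on any graph (Spielman and Teng, 2014). We ask whether the precision matrix itself can be sampled as quickly, and we show that it can in two settings. The first is the truncated G-Wishart distribution with shape $\delta=1$. The second allows every integer $\delta\ge3$, with diagonal dominance and a modified conjugate prior. Both bounds cover the whole cost of producing a draw with prescribed total variation error. To our knowledge, they are the first nearly linear bounds for Wishart-type distributions on general graphs.

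Section 2 fixes notation and reviews earlier work. Section 3 describes the samplers, states their guarantees and explains their use in disease mapping. Section 4 gives two further applications, and Section 5 discusses what remains open. Proofs are in the supplementary material that follows the discussion.

## 2 Background

### 2.1 Notation

Let $G=(V,E)$ be a graph with $n$ vertices, and put $m=n+|E|$. In matrix expressions, a vector also denotes the corresponding diagonal matrix. Inequalities and quotients of vectors are entrywise. We write $\operatorname{spr}$ for spectral radius and $\mathrm{KL}$ for relative entropy.

The truncated cone $\mathcal C(G)$ consists of the positive definite matrices $K=\kappa-W$, where $\kappa$ is diagonal and $W$ is symmetric, positive on edges and zero elsewhere. For positive definite $D$ and positive $a=(a_e)_{e\in E}$, let $\mathsf{TWis}_G(\delta,D,a)$ have density proportional to
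$$
|K|^{(\delta-2)/2}\exp\{-\tfrac12\operatorname{tr}(KD)\}\prod_{e\in E}W_e^{a_e-1},\qquad K\in\mathcal C(G). \tag{1}
$$
The truncated G-Wishart distribution is the case $a\equiv1$. Observing $u\sim\mathsf N(0,K^{-1})$ changes $(\delta,D)$ to $(\delta+1,D+uu^T)$. We put $\varrho_{ij}=D_{ij}/\sqrt{D_{ii}D_{jj}}$.

Running times are expected numbers of operations on real numbers. A univariate uniform, normal, gamma or generalized inverse Gaussian draw has unit cost (see Devroye, 2014). Throughout, $0<\varepsilon<1/2$.

### 2.2 Existing Samplers

Dobra et al. (2011) and Smith et al. (2015) update one entry of a Cholesky factor at a time, without a bound on the mixing time. Lenkoski (2013) proposed a direct G-Wishart sampler, but Tjelmeland and Kvaløy (2025) found that its output does not have the claimed law. For $\delta\ge2$ and $a\ge1$, density (1) is log-concave. General methods (Lovász and Vempala, 2007) then apply, using polynomially many density evaluations.

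For $\delta=1$, the results of Sabot et al. (2017) and Letac and Wesołowski (2020) allow the Cholesky pivots to be drawn in sequence. This costs a full factorization. With classical elimination, that is of order $n^{3/2}$ on planar grids and $n^3$ on sparse expanders (Lipton et al., 1979).

Even one accurate evaluation of (1) is an obstacle. If $A$ is the adjacency matrix of $G$ and $s=n^{-5}$, then
$$
-\log|I-sA|=s^2|E|+2s^3\,\#\{\text{triangles}\}+O(s^3/n).
$$
Thus accurate determinants count triangles (Musco et al., 2018), a task for which no nearly linear algorithm is known.

### 2.3 Results Used in the Proofs

**(F1)** (Sabot et al., 2017, Theorem 1.) If $W$ is symmetric with nonnegative entries and $\theta>0$, then, with $K=\kappa-W$,
$$
\nu^{W,\theta}(d\kappa)=\mathbf 1_{K\succ0}\,(2\pi)^{-n/2}\Big(\prod_i\theta_i\Big)|K|^{-1/2}e^{-\theta^TK\theta/2}\,d\kappa
$$
is a probability measure. A nonzero diagonal in $W$ only translates $\kappa$.

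**(F2)** (Spielman and Teng, 2014; Kyng and Sachdeva, 2016.) Let $M$ be positive definite and symmetric diagonally dominant (SDD), with $O(m)$ nonzero entries. Given $v$, in time $m\operatorname{polylog}(m/\eta)$ one can compute $z$ such that $\|z-M^{-1}v\|_M\le\eta\|M^{-1}v\|_M$ with probability at least $1-\eta$. Here $\|z\|_M^2=z^TMz$.

**(F3)** (Anari et al., 2021.) On a connected graph with $m$ edges and weights $w>0$, consider the law on spanning trees proportional to the product of their edge weights. It can be sampled to total variation error $\eta$ in time $O(m\log m\log(m/\eta))$.

**(F4)** (Brenier, 1991; McCann, 1997.) Let $\mu,\pi$ be densities with finite second moments and finite entropies. Let $(w,w')$ be their optimal coupling for quadratic cost, and let $0<\lambda<1$. Then $w_\lambda=(1-\lambda)w+\lambda w'$ determines $w$ almost surely, and its density $\mu_\lambda$ satisfies
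$$
\int\mu_\lambda\log\mu_\lambda\le(1-\lambda)\int\mu\log\mu+\lambda\int\pi\log\pi .
$$

## 3 Methodology

### 3.1 The Truncated G-Wishart Distribution with Shape One

Take $\delta=1$ and $\theta_i=\sqrt{D_{ii}}$. Integrating out the diagonal by (F1) shows that (1) is proper, with integral
$$
(2\pi)^{n/2}\prod_i\theta_i^{-1}\prod_{ij\in E}\Gamma(a_{ij})(\theta_i\theta_j-D_{ij})^{-a_{ij}}. \tag{2}
$$
It also gives the representation
$$
W_{ij}\sim\mathsf{Gam}(a_{ij},\ \theta_i\theta_j-D_{ij})\ \text{ independently},\qquad \kappa\mid W\sim\nu^{W,\theta}, \tag{3}
$$
where the second gamma parameter is a rate. The difficulty lies entirely in the diagonal. Its density is not log-concave and is unbounded near the singular matrices.

Let $P_{W,x}$ be the law of $T=1/\kappa$ under $\nu^{W,x}$. Its density on $(0,\infty)^n$ is
$$
p_{W,x}(T)=\mathbf 1_{\operatorname{spr}(TW)<1}\,|I-TW|^{-1/2}e^{x^TWx/2}\prod_i f(x_i,T_i),
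\qquad f(x,T)=\frac{x\,e^{-x^2/(2T)}}{\sqrt{2\pi T^3}}. \tag{4}
$$
Sabot and Zeng (2020) showed that $T$ is the vector of hitting times of zero for interacting Brownian motions started at $x$. They also proved a Markov property in which each coordinate runs on its own clock. The following is a density form of that property.

**Lemma 1.** *Let $t>0$ satisfy $\operatorname{spr}(tW)<1$, and put $W_t=W(I-tW)^{-1}$. Let $\gamma$ be the density of $\mathsf N(x-tWx,\ t-tWt)$. For every $T'>0$,*
$$
p_{W,x}(t+T')=\int_{x'>0}\gamma(x')\prod_i\big(1-e^{-2x_ix_i'/t_i}\big)\,p_{W_t,x'}(T')\,dx'.
$$

### 3.2 Sampling in Nearly Linear Time

If the increments $t_i$ are short enough, the product in Lemma 1 is almost one. All coordinates can then be advanced by a single Gaussian draw. We choose increments that are this short, yet long enough to drive every $x_i$ to zero geometrically, at a rate unaffected by the coupling between coordinates. The idea resembles the walk on spheres of Muller (1956).

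Replacing $W_{ij}$ by $\theta_i\theta_jW_{ij}$ and $\kappa_i$ by $\theta_i^2\kappa_i$, we may assume $\theta=\mathbf 1$. After this rescaling, define
$$
\Delta=\max\Big\{1,\max_i\sum_jW_{ij}\Big\},\qquad B=\log(3n\Delta/\varepsilon),\qquad L=c_0B,
$$
where $c_0$ is a sufficiently large absolute constant. Also set
$$
\Lambda=2L+4\Delta,\qquad h=\Big(\frac{\varepsilon}{4n}\Big)^2,\qquad R=\Big\lceil100L\log\frac{8n(\Lambda^2/h)^{1/4}}{\varepsilon}\Big\rceil=O(B^2).
$$

Start from $\tau=0$ and $x=\mathbf 1$, and repeat the following round $R$ times.

1. With $W_\tau=W(I-\tau W)^{-1}$, choose any $t$ such that
$$
\frac12\le t_i\Big\{\frac{L}{x_i^2}+\frac{2(W_\tau x)_i}{x_i}\Big\}\le1\quad\text{for all }i. \tag{5}
$$
2. Draw $x'\sim\mathsf N(x-tW_\tau x,\ t-tW_\tau t)$. Abort unless $x/4\le x'\le2x$.
3. Replace $(\tau,x)$ by $(\tau+t,x')$.

Return $\kappa=1/\tau+\zeta$, where $\zeta$ is uniform on $[0,h]^n$. After an abort, return any fixed value.

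The matrix $W_\tau$ is dense, but we never form it. Multiplying by it requires a solve with $\tau^{-1}-W$. Each round supplies a diagonal scaling that makes the next round's system diagonally dominant.

**Theorem 1.** *For every graph $G$, all nonnegative weights $W$ on its edges and every $\theta>0$, this algorithm can be implemented so that its output is within total variation distance $\varepsilon$ of $\nu^{W,\theta}$. It solves $O(B^3)$ SDD systems with the sparsity pattern of $G$, and its running time is $mB^{O(1)}$.*

In (3), the rescaled weight of edge $e$ has mean $a_e/(1-\varrho_e)$. Markov's inequality therefore controls all moments of $\log\Delta$, and we obtain the following.

**Corollary 1.** *On every graph, $\mathsf{TWis}_G(1,D,a)$ can be sampled to total variation error $\varepsilon$ in time*
$$
m\operatorname{polylog}\Big\{\frac m\varepsilon\Big(1+\max_e\frac{a_e}{1-\varrho_e}\Big)\Big\}.
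$$

### 3.3 Using the Sampler in a Hierarchical Model

For a single disease, consider
$$
y_i\mid u\sim\mathsf{Poi}(E_ie^{u_i}),\qquad u\mid K\sim\mathsf N(0,K^{-1}),
$$
with known expected counts $E_i>0$. Give $K$ the prior (1) with $\delta=0$. Like the intrinsic autoregression, this prior is improper. The full conditional of $K$ is $\mathsf{TWis}_G(1,D+uu^T,a)$, so Corollary 1 refreshes the whole precision matrix in one step.

Alternatively, $K$ can be integrated out and recovered afterwards. Substituting $u_i=\sqrt{D_{ii}}\sinh v_i$ and applying (2) to $D+uu^T$ gives the pairwise difference prior
$$
\pi(v)\propto\prod_{ij\in E}\{\cosh(v_i-v_j)-\varrho_{ij}\}^{-a_{ij}}.
$$
The posterior is proper if $G$ is connected and some $y_i$ is positive. Indeed, all prior and likelihood factors are bounded, the factors on a spanning tree are integrable in the differences, and the likelihood of a positive count is integrable in its own $v_i$.

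### 3.4 Several Outcomes

In the separable model of Smith et al. (2015), the centered random effects for $C$ diseases form an $n\times C$ matrix $U$, with between-disease precision $K_C$. The full conditional of the spatial precision has parameters $\delta+C$ and $D+UK_CU^T$. We therefore need larger shapes.

For these we restrict to matrices in $\mathcal C(G)$ with $K\mathbf 1>0$, a class that contains the usual proper conditional autoregressions. Form $G^+$ by joining a new vertex $0$ to every area. Give its $m$ edges the weights $w_{ij}=W_{ij}$ and $w_{0i}=(K\mathbf 1)_i$. Let $\nabla$ be the signed incidence matrix of $G^+$ with column $0$ removed. Then $K=K(w)=\nabla^Tw\nabla$, and $w$ ranges over $(0,\infty)^m$.

For a common shape $a$, consider the conjugate family
$$
\pi(w)\propto|K(w)|^k\prod_ew_e^{a-1}e^{-r_ew_e},\qquad k=\frac{\delta-2}2,\quad r_e=\frac12(\nabla D\nabla^T)_{ee}. \tag{6}
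$$
At $a=1$, this is the truncated G-Wishart distribution conditioned on diagonal dominance.

By the matrix-tree theorem, $|K(w)|$ is the total weight of the spanning trees of $G^+$. For integer $\delta\ge3$, this leads to the following Gibbs sampler, whose kernel we call $P$.

1. Draw $\lceil k\rceil$ independent spanning trees with edge weights $w$. Let $N_e$ count those that contain $e$.
2. If $\delta$ is odd, also draw $J\sim\mathsf N(0,w)$ conditioned on $\nabla^TJ=0$.
3. Draw the new weights independently. For even $\delta$, use $\mathsf{Gam}(a+N_e,r_e)$. For odd $\delta$, use the generalized inverse Gaussian density proportional to
$$
w_e^{a+N_e-3/2}\exp\{-r_ew_e-J_e^2/(2w_e)\}.
$$

Put $b=\min(1,a-1)$ for even $\delta$, and $b=\min(1,a-3/2)$ for odd $\delta$.

**Theorem 2.** *Let $\delta\ge3$ be an integer and suppose $b>0$. For every graph, every positive definite $D$ and every initial law $\mu$,*
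$$
\mathrm{KL}(\mu P\,\|\,\pi)\le\Big\{1-\frac{b^2}{40(\delta-2)^2}\Big\}\mathrm{KL}(\mu\,\|\,\pi). \tag{7}
$$
*Starting from independent $\mathsf{Gam}(a,r_e)$ weights, a draw within total variation distance $\varepsilon$ of $\pi$ takes $O(\delta^2\log(m\delta/\varepsilon))$ iterations and time $m\delta^3\operatorname{polylog}(m\delta/\varepsilon)$. The implied constants depend only on $a$.*

These bounds do not involve $D$, so they hold however ill-conditioned the data are. The choice $a=2$ covers all integer $\delta\ge3$. The proof works with any connected rooted graph in place of $G^+$, so it also covers intrinsic models whose precision is a graph Laplacian.

## 4 Reversible Markov Chains and the Hyperbolic Sigma Model

A reversible Markov chain on a connected graph $G$ is specified by positive edge weights that sum to one. Diaconis and Rolles (2006) proposed as a prior the mixing measure $\mathcal M_v^a$ of the edge-reinforced random walk with initial weights $a$ and starting vertex $v$. The posterior has the same form: add the observed crossing counts to $a$ and move $v$ to the end of the path.

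By Sabot and Tarrès (2015, Theorem 1) and Sabot et al. (2017, Theorem 3), $\mathcal M_v^a$ is the law of the normalized weights $W_{ij}g_ig_j$. Here $K$ follows (3) with $D=I$, and $g$ is column $v$ of $K^{-1}$.

**Corollary 2.** *Suppose $a_e\ge1$ for all $e$. In time $m\operatorname{polylog}(m\max_ea_e/\varepsilon)$ one can generate a vector that, under a suitable coupling, is within $\ell^1$ distance $\varepsilon$ of an exact draw from $\mathcal M_v^a$ with probability at least $1-\varepsilon$.*

Given the counts, the cost of an independent posterior draw thus grows only polylogarithmically with the length of the observed path.

For fixed $W$ and $\kappa\sim\nu^{W,\mathbf 1}$, the field $\log(g_i/g_v)$ is the horospherical field of the $H^{2|2}$ model pinned at $v$ (Sabot et al., 2017). In three or more dimensions this model has both a localized and a delocalized phase (Disertori and Spencer, 2010; Disertori et al., 2010). Theorem 1 samples its potential $\kappa$ in nearly linear time at every temperature, with no slowing down at the transition. One further solve gives the ratios $g_i/g_v$ to additive error $\varepsilon$.

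## 5 Discussion

The sign restriction of Smith et al. (2015) was introduced to express a belief about neighboring areas. It also has computational value. In Theorem 1 it keeps all effective weights nonnegative and all linear systems diagonally dominant after scaling. In Theorem 2 it turns the determinant into a sum over spanning trees. On sparse graphs, both samplers are asymptotically faster than any known general method for evaluating the density once to high accuracy.

The results have limits. We do not obtain a nearly linear sampler on the full cone for $\delta>2$, which is the range used by Smith et al. Theorem 2 reaches that range only with diagonal dominance and $a>1$, or $a>3/2$ for odd $\delta$. In a hierarchical model, the theorems control the update of $K$ given the random effects, and they do not bound the mixing time of the joint chain. Finally, the bounds count real arithmetic operations, their constants are not optimized, and we have not tested the algorithms numerically.

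## Supplementary Material

### S.1 Proof of Lemma 1

The matrix $W_t=\sum_{j\ge0}W(tW)^j$ is symmetric and nonnegative. For $s\in[0,1]$,
$$
I-(t+sT')W=(I-sT'W_t)(I-tW). \tag{8}
$$
The spectral radius of a nonnegative matrix is an eigenvalue, and it is continuous and monotone in the entries. Hence $\operatorname{spr}((t+T')W)<1$ if and only if the left side of (8) is nonsingular for all $s\in[0,1]$. By (8), this holds if and only if $\operatorname{spr}(T'W_t)<1$. In that case (8) also gives $(W_t)_{T'}=W_{t+T'}$.

The function $f(x_i,\cdot)$ is the density of the time at which Brownian motion from $x_i$ hits zero. The Markov property and the reflection principle give
$$
f(x_i,t_i+T_i')=\int_0^\infty\frac{e^{-(x_i'-x_i)^2/(2t_i)}}{\sqrt{2\pi t_i}}\big(1-e^{-2x_ix_i'/t_i}\big)f(x_i',T_i')\,dx_i'.
$$
Inserting this and (8) into (4) yields the lemma, with $\gamma(x')$ replaced by
$$
(2\pi)^{-n/2}|(I-tW)t|^{-1/2}\exp\Big[-\tfrac12\big\{(x'-x)^Tt^{-1}(x'-x)+x'^TW_tx'-x^TWx\big\}\Big].
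$$
Put $S=(I-tW)t$, which is positive definite, and $\bar x=(I-tW)x$. Then
$$
S^{-1}=t^{-1}+W_t,\qquad S^{-1}\bar x=t^{-1}x,\qquad \bar x^TS^{-1}\bar x=x^Tt^{-1}x-x^TWx.
$$
The expression in braces therefore equals $(x'-\bar x)^TS^{-1}(x'-\bar x)$, so the displayed function is $\gamma(x')$. ∎

### S.2 Proof of Theorem 1

We will use one elementary property of $\nu^{W,x}$. Given the other diagonal entries, $|K|$ is proportional to $\kappa_i-c_i$, where $c_i\ge0$ by the Schur complement formula. Hence, conditionally on those entries,
$$
\kappa_i=c_i+Z^2/x_i^2,\qquad Z\sim\mathsf N(0,1). \tag{9}
$$
Steps 1–3 analyze the algorithm with exact Gaussian draws and any rule, possibly randomized, that satisfies (5). An abort is treated as a separate outcome. Steps 4–5 give the implementation.

**Step 1: each round nearly preserves the target.** Condition on the past and on $t$. Define
$$
s_i=t_i/x_i^2,\qquad d_i=t_i(W_\tau x)_i/x_i .
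$$
Condition (5) reads $1/2\le Ls_i+2d_i\le1$. In particular $tW_\tau x\le x/2$, so $\operatorname{spr}(tW_\tau)\le1/2$. By S.1, the condition $\operatorname{spr}(\tau W)<1$ is preserved and $(W_\tau)_t=W_{\tau+t}$.

The ratio $Y_i=x_i'/x_i$ is normal with mean $1-d_i\in[1/2,1]$ and variance $s_i\{1-t_i(W_\tau)_{ii}\}$. Since $t_i(W_\tau)_{ii}\le d_i$, this variance lies in $[s_i/2,s_i]$. Also $s_i\le1/L$, so
$$
\Pr(Y_i\notin[1/4,2])\le2e^{-L/32}. \tag{10}
$$
When $Y_i\ge1/4$, we have $e^{-2x_ix_i'/t_i}\le e^{-L/2}$.

Apply Lemma 1 to $(W_\tau,x)$ and restrict its integral to $x/4\le x'\le2x$. This defines a measure for $t+T'$ of mass at least $1-3ne^{-L/32}$. That measure is dominated by $P_{W_\tau,x}$. It is also dominated by the law obtained by running the round and then drawing $T'\sim P_{W_{\tau+t},x'}$. These two laws are therefore within $3ne^{-L/32}$ in total variation.

Now run all $R$ rounds and, for the analysis only, draw $T'\sim P_{W_\tau,x}$ at the end. By the triangle inequality, $\kappa^*=1/(\tau+T')$ is within
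$$
3nRe^{-L/32}\le\varepsilon/4 \tag{11}
$$
of $\nu^{W,\mathbf 1}$. The inequality holds for large $c_0$, because $R=O(L(B+\log L))$ with an absolute implied constant.

**Step 2: the positions shrink.** For $0\le y\le4$,
$$
\sqrt y=1+\frac{y-1}2-\frac{(y-1)^2}{2(1+\sqrt y)^2}\le q(y):=1+\frac{y-1}2-\frac{(y-1)^2}{18}.
$$
The mean and variance of $Y_i$ give
$$
\mathsf E\,q(Y_i)\le1-\frac{d_i}2-\frac{s_i}{36}\le1-\frac{2d_i+Ls_i}{36L}\le1-\frac1{72L}.
$$
The moment $\mathsf E\,q(Y_i)^2$ is bounded by an absolute constant. By (10) and the Cauchy–Schwarz inequality,
$$
\mathsf E\big[\sqrt{Y_i};\ 1/4\le Y_i\le2\big]\le1-\frac1{72L}+O(e^{-L/64})\le1-\frac1{100L}.
$$
Iterating, after $R$ rounds we have
$$
\mathsf E[\sqrt{x_i};\ \text{no abort}]\le e^{-R/(100L)}. \tag{12}
$$

**Step 3: the remaining time can be dropped.** The first round ensures $\tau_i\ge1/\Lambda$. Thus $0\le1/\tau_i-\kappa_i^*\le\Lambda^2T_i'$. Given $(\tau,T')$, the total variation distance between $1/\tau+\zeta$ and $\kappa^*+\zeta$ is at most
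$$
\sum_i\min(1,\Lambda^2T_i'/h)\le(\Lambda^2/h)^{1/4}\sum_i(T_i')^{1/4}.
$$
By (9), the conditional mean of $(T_i')^{1/4}$ is at most $\sqrt{x_i}\,\mathsf E|Z|^{-1/2}\le2\sqrt{x_i}$. By (12) and the choice of $R$, the average distance is at most $\varepsilon/4$.

The density of $Z^2$ is decreasing. So, by (9), translating one coordinate of $\nu^{W,\mathbf 1}$ by at most $h$ changes the measure by at most $\Pr(Z^2\le h)\le\sqrt h$. Adding $\zeta$ therefore changes it by at most $n\sqrt h=\varepsilon/4$. Together with (11), the output is within $3\varepsilon/4$ of $\nu^{W,\mathbf 1}$.

**Step 4: multiplication by $W_\tau$.** Put $\psi=(I-\tau W)^{-1}x$, so that $W_\tau x=W\psi$. Initially $\psi=\mathbf 1$. With $\tau'=\tau+t$,
$$
x/2\le(I-\tau'W)\psi=x-tW_\tau x\le x. \tag{13}
$$
The matrix $(I-\tau'W)^{-1}$ is nonnegative and $x/4\le x'\le2x$. Hence the next vector $\psi'=(I-\tau'W)^{-1}x'$ satisfies $\psi/4\le\psi'\le4\psi$.

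It follows that all entries of $x$ and $\psi$ stay in $[4^{-R},4^R]$, and that $\|(I-\tau W)^{-1}\|_\infty\le16^R$. By (5), all entries of $t$ and $\tau'$ lie between $e^{-O(R)}$ and $e^{O(R)}$.

Suppose inductively that we can apply $(I-\tau W)^{-1}$ to a vector with relative error $e^{-cR}$, for any prescribed constant $c$. This is trivial when $\tau=0$. Compute an approximation $\tilde\psi$ to $\psi$ and set
$$
t_i=\tfrac34\big\{L/x_i^2+2(W\tilde\psi)_i/x_i\big\}^{-1}.
$$
For large $c$, this satisfies (5). Moreover, with $M=(\tau')^{-1}-W$, (13) gives $M\tilde\psi\ge x/(4\tau')$.

The symmetric matrix with entries $\tilde\psi_iM_{ij}\tilde\psi_j$ therefore has nonpositive off-diagonal entries and row sums at least $e^{-O(R)}$. Its entries are at most $e^{O(R)}$ in absolute value. So it is SDD, with condition number $e^{O(R)}$. Since
$$
(I-\tau'W)^{-1}=M^{-1}(\tau')^{-1},
$$
one call to (F2) with $\eta=e^{-O(R)}$ applies this inverse to the required accuracy. This completes the induction. Each application costs $mB^{O(1)}$.

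**Step 5: the Gaussian draw.** Let $A=t^{1/2}W_\tau t^{1/2}$, so that $\|A\|\le1/2$. The required draw is given by
$$
t^{-1/2}x'=t^{-1/2}(x-tW\psi)+(I-A)^{1/2}Z,\qquad Z\sim\mathsf N(0,I).
$$
Put $\sigma=\varepsilon/(24R\sqrt n)$. We approximate the square root by a polynomial, as in Cheng et al. (2015). Taking $O(\log(1/\sigma))=O(B)$ terms of the binomial series and using Step 4, we compute the right side with Euclidean error at most $\sigma^2(1+\|Z\|)$. We then add an independent $\mathsf N(0,\sigma^2I)$ vector.

With this noise present, the numerical error changes the law by at most $\sigma(1+\sqrt n)$ in total variation. The noise itself changes the exact law by at most $\sigma\sqrt n$, because $I-A\succeq I/2$. Each implemented draw is thus within $\varepsilon/(8R)$ of the exact draw from the same state.

Couple the two algorithms until they first differ. They differ with probability at most $\varepsilon/8$, plus the probability of a solver failure, which we can also make at most $\varepsilon/8$. The total error is at most $\varepsilon$, and there are $O(RB)=O(B^3)$ solves. ∎

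### S.3 Proof of Theorem 2

Write $F(w)=|K(w)|$. This polynomial has nonnegative coefficients and degree at most one in each variable. Also $\log F$ is concave, because $K(w)$ is linear in $w$. The probability that a tree drawn with weights $w$ contains $e$ is
$$
\ell_e=w_e\,\partial_e\log F(w)=w_e(\nabla K^{-1}\nabla^T)_{ee}\in[0,1].
$$

**Step 1: the auxiliary variables.** Before conditioning, $\nabla^TJ\sim\mathsf N(0,K)$. The conditioned vector therefore has density
$$
\text{const}\cdot F(w)^{1/2}\prod_ew_e^{-1/2}e^{-J_e^2/(2w_e)}
$$
on $\ker\nabla^T$, where the constant does not depend on $w$. It satisfies $\mathsf EJ_e^2=w_e(1-\ell_e)$.

Let $Q_w$ be the law of all the auxiliary variables. In the product of $\pi(w)$ with the density of $Q_w$, the powers of $F$ cancel. What remains gives the conditionals in step 3 of the sampler. So $P$ is a Gibbs kernel for $\pi$.

Let $\iota=1$ for odd $\delta$ and $\iota=0$ for even $\delta$. For any positive vector $\rho$, with $\rho w$ the entrywise product, direct calculation gives
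$$
\mathrm{KL}(Q_w\|Q_{\rho w})=k\Big\{\log\frac{F(\rho w)}{F(w)}-\sum_e\ell_e\log\rho_e\Big\}+\frac\iota2\sum_e(1-\ell_e)\Big(\log\rho_e+\frac1{\rho_e}-1\Big). \tag{14}
$$

**Step 2: a deterministic inequality.** Put $\Phi=-\log\pi$ and $\lambda=b^2/(160k^2)$. Note that $k\ge1/2$, so $\lambda\le b/40$. We claim that, for all $w,w'>0$ and $w_\lambda=(1-\lambda)w+\lambda w'$,
$$
\mathrm{KL}(Q_w\|Q_{w_\lambda})\le(1-\lambda)\Phi(w)+\lambda\Phi(w')-\Phi(w_\lambda). \tag{15}
$$

For $z>0$, let $\rho=1+\lambda(z-1)$ and define
$$
H(z)=\log\rho-\lambda\log z,\qquad g(z)=\tfrac12(\log\rho+\rho^{-1}-1).
$$
Both functions are nonnegative. With $z_e=w_e'/w_e$, the right side of (15) equals
$$
k\Big\{\log\frac{F(w_\lambda)}{F(w)}-\lambda\log\frac{F(w')}{F(w)}\Big\}+(a-1)\sum_eH(z_e).
$$
By (14), it suffices to prove
$$
k\Big\{\lambda\log\frac{F(w')}{F(w)}-\sum_e\ell_e\log\rho_e\Big\}+\iota\sum_eg(z_e)\le(a-1)\sum_eH(z_e). \tag{16}
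$$

Set $z_0=10k/b$ and $\bar z=\min(z,z_0)$. We pass from $w$ to $\bar zw$ using concavity of $\log F$. We pass from $\bar zw$ to $w'$ using the nonnegative coefficients and the degree bound. This gives
$$
\log\frac{F(w')}{F(w)}\le\sum_e\ell_e(\bar z_e-1)+\sum_e\log\frac{z_e}{\bar z_e}.
$$
Since $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, we also have
$$
\log\rho_e\ge\lambda(\bar z_e-1)-\lambda^2(\bar z_e-1)^2 .
$$
The expression in braces in (16) is therefore at most $\sum_e\varphi(z_e)$, where
$$
\varphi(z)=\lambda^2(\bar z-1)^2+\lambda\log(z/\bar z).
$$

The functions $H$, $\varphi$ and $g$ vanish at $z=1$, and their derivatives have the sign of $z-1$. We may thus compare them through their derivatives, using
$$
H'(z)=\frac{\lambda(1-\lambda)(z-1)}{z\rho}.
$$
For $z<z_0$ we have $\rho\le2$, and so
$$
\frac{\varphi'}{H'}=\frac{2\lambda z\rho}{1-\lambda}\le8\lambda z_0=\frac b{2k}.
$$
For $z>z_0$, the bounds $z_0-1\ge8k/b$ and $\lambda\le b/(8k)$ give
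$$
\frac{\varphi'}{H'}=\frac1{1-\lambda}\Big(\frac1{z-1}+\lambda\Big)\le\frac b{2k}.
$$
Finally, $\rho\ge\lambda z$ gives
$$
\frac{g'}{H'}=\frac{\lambda z}{2(1-\lambda)\rho}\le\frac12+\lambda\le\frac{1+b}2.
$$
Hence $k\varphi\le bH/2$ and $g\le(1+b)H/2$. By the definition of $b$, this proves (16), and so (15).

**Step 3: contraction.** We compare $\mu$ with a transported law, an approach used for Gibbs samplers by Ascolani et al. (2024). Inequality (15) takes the place of their strong convexity and smoothness assumptions, which fail here.

Assume $\mathrm{KL}(\mu\|\pi)<\infty$. We may also assume that $\mu$ has bounded support, by truncation and lower semicontinuity of relative entropy. The function $\Phi$ is bounded below and $\mathsf E_\pi e^{\Phi/2}<\infty$. The inequality
$$
\mathsf E_\mu X\le\mathrm{KL}(\mu\|\pi)+\log\mathsf E_\pi e^X \tag{17}
$$
then shows that $\Phi$ is $\mu$-integrable, so $\mu$ has finite entropy.

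Take the coupling $(w,w')$ of (F4) and draw $\omega\sim Q_w$. The law of $\omega$ is $\mu Q$. Compare the law of $(w_\lambda,\omega)$ with the joint law defined by $\pi$ and $Q$. Data processing and the chain rule give
$$
\mathrm{KL}(\mu P\|\pi)\le\mathrm{KL}(\mu Q\|\pi Q)\le\int\mu_\lambda\log\mu_\lambda+\mathsf E\,\Phi(w_\lambda)+\mathsf E\,\mathrm{KL}(Q_w\|Q_{w_\lambda}).
$$
By (F4) and (15), the right side is at most $(1-\lambda)\mathrm{KL}(\mu\|\pi)+\lambda\,\mathrm{KL}(\pi\|\pi)$. This is (7).

**Step 4: the starting law.** Let $\mu_0$ be the product of the $\mathsf{Gam}(a,r_e)$ laws. Put $\bar w_e=a/r_e$ and $\xi_e=w_e/\bar w_e$. The degree bound gives
$$
\prod_e\min(1,\xi_e)\le F(w)/F(\bar w)\le\prod_e\max(1,\xi_e).
$$
Under $\mu_0$ the $\xi_e$ are independent. They satisfy $\mathsf E\,\xi_e^{\lceil k\rceil}\le\lceil k\rceil!$ and $\mathsf E|\log\xi_e|=O(1)$. Therefore
$$
\mathrm{KL}(\mu_0\|\pi)=\log\mathsf E_{\mu_0}F^k-k\,\mathsf E_{\mu_0}\log F=O(m\delta\log\delta).
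$$
By (7) and Pinsker's inequality, the exact chain is within $\varepsilon/2$ of $\pi$ after $S=O(\delta^2\log(m\delta/\varepsilon))$ iterations.

**Step 5: implementation.** Draw each tree by (F3) with error $\varepsilon/(4S\lceil k\rceil)$. The trees then contribute total error at most $\varepsilon/4$. This completes the proof for even $\delta$.

For odd $\delta$, we can write
$$
J=w^{1/2}Z-w\nabla K^{-1}\nabla^Tw^{1/2}Z,\qquad Z\sim\mathsf N(0,I).
$$
The matrix $K$ is SDD. One call to (F2) thus gives $\tilde J$ with $\|w^{-1/2}(J-\tilde J)\|\le\eta\|Z\|$, except with probability $\eta$. Also $\|w^{-1/2}J\|\le\|Z\|$.

Consider the density proportional to $y^{\alpha-1}e^{-ry-c/y}$, where $\alpha\ge1+b$ and $c\ge0$. As $c$ varies, this law moves in total variation at rate at most $\mathsf E(1/y)$. That mean decreases in $c$, so it is at most $r/b$. Using $\tilde J$ in place of $J$ therefore changes the law of the new weights by at most
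$$
\frac1{2b}\sum_er_e|J_e^2-\tilde J_e^2|\le\frac{2\eta}b\|Z\|^2\sum_er_ew_e .
$$

The polynomial $F$ is homogeneous of degree $n$, so $\sum_er_ew_e\sim\mathsf{Gam}(ma+nk,1)$ under $\pi$. Apply (17) with $X=\frac12\sum_er_ew_e$. It shows that $\mathsf E\sum_er_ew_e=O(m\delta\log\delta)$ at every iteration of the exact chain. The average error per iteration is thus $O(\eta m^2\delta\log\delta)$.

Choosing $\eta$ polynomially small in $\varepsilon/(m\delta)$ makes the total over $S$ iterations at most $\varepsilon/4$. Each iteration costs $m\delta\operatorname{polylog}(m\delta/\varepsilon)$. ∎

### S.4 Proof of Corollary 2

Draw $W$ from (3) with $D=I$, and run the algorithm of Theorem 1 with error $\varepsilon/2$. Couple its output with an exact draw.

The output $K=\tau^{-1}+\zeta-W$ satisfies $K\psi\ge x/\tau$. As in Step 4 of S.2, one more SDD solve computes $g$ to error $e^{-cR}$, for any prescribed constant $c$.

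It remains to bound the normalizing sum from below. Let $j$ be a neighbor of $v$. Since $a_{vj}\ge1$, we have $W_{vj}\ge\varepsilon/4$ with probability at least $1-\varepsilon/4$. All diagonal entries of $K$ are at most $\Lambda+1$. Since $g\ge0$, we have $g_v\ge1/\kappa_v$ and $g_j\ge W_{vj}g_v/\kappa_j$. Hence
$$
\sum_{il\in E}W_{il}g_ig_l\ge W_{vj}g_vg_j\ge\frac{\varepsilon^2}{16(\Lambda+1)^3}\ge e^{-O(R)}.
$$
All entries of $W$ and $g$ are at most $e^{O(R)}$. For large $c$, the normalized weights therefore have $\ell^1$ error at most $\varepsilon$, and the last solve fails with probability at most $\varepsilon/4$. ∎
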